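\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\B}{\Box}
\newcommand{\D}{\Diamond}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rs}{R_\sharp}
\newcommand{\Ss}{S_\sharp}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\PTAB}{\mathsf{PTAB}}
\newcommand{\St}{\mathsf{S4}_t}
\newcommand{\BP}{\mathsf{S4BP}^{2,\omega}_{2,3}}
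\newcommand{\Deg}{\mathsf{Deg}_3}
\newcommand{\bz}{\mathbf{bz}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Counting Pretabular Tense Logics over $\St$ with Combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pretabular logics are the maximal consistent logics that no single finite
frame determines. Answering a question of Rautenberg, Chen proved that tense
$\mathsf{S4}$ has $2^{\aleph_0}$ pretabular extensions, even with depth $2$,
forth-width $2$ and back-width $3$. Chen also proved that each cardinal
$\kappa\leq\aleph_0$ is the number of pretabular extensions of some logic
above tense $\mathsf{S4}$. We give a short, self-contained proof of both
results. It uses combs, which are infinite zigzags with single points attached
as teeth. The density of the teeth can be read off from any infinite rooted
frame for the logic of a comb, so combs of different densities have no
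pretabular extension in common.
\end{abstract}

\section{Introduction}

The logics of single finite frames are called \emph{tabular}, and the maximal
consistent non-tabular logics are called \emph{pretabular}. Write $\NExt(L)$
for the lattice of normal extensions of a logic $L$, and $\PTAB(L)$ for the
set of its pretabular members. The classical way to decide tabularity is to
list the pretabular logics, so their number matters. There are three above
intuitionistic logic (Maksimova \cite{Mak72}) and five above $\mathsf{S4}$
(Maksimova \cite{Mak75}, Esakia and Meskhi \cite{EM77}), whereas Blok
\cite{Blok80} found $2^{\aleph_0}$ above $\mathsf{K4}$.

Tense logics have a modality for the past as well as one for the future.
Rautenberg \cite{Rau79} asked for the size of $\PTAB(\St)$, where $\St$ is the
tense logic of reflexive transitive frames. Kracht \cite{Kra92} showed that the
logic $\mathsf{Ga}$ of zigzags, or \emph{garlands}, belongs to this set. The
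question was settled by Chen \cite{Chen24}. Let $\BP$ be the extension of $\St$
in which depth, forth-width and back-width are bounded by $2$, $2$ and $3$.
Chen's main result is the equality $|\PTAB(\BP)|=|\PTAB(\St)|=2^{\aleph_0}$,
together with an \emph{anti-dichotomy theorem}:
\begin{center}
Each of $0,1,2,\ldots,\aleph_0,2^{\aleph_0}$ equals $|\PTAB(L)|$ for some
$L\in\NExt(\St)$.
\end{center}
Aguilera, Bezhanishvili and Takahashi \cite[Theorem 3.14]{ABT26} have since
shown that no other cardinal occurs.

Our aim is a simpler proof of Chen's result. The only earlier proof we know is
that of \cite{Chen24}. It constructs generalized Thue--Morse sequences and
codes them by `umbrellas', which are garlands with branches of two kinds. A
long case analysis then shows that local t-morphisms from umbrellas to infinite
rooted frames are injective on large balls. The countable cardinals are obtained
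separately, by classifying the pretabular logics of depth and widths at
most~$2$.

We keep Chen's idea of decorating a garland, but attach only single points,
called teeth. By Zorn's lemma, it is enough to find continuum many non-tabular
logics of which no two have a common non-tabular extension. A single real
number, the density of the teeth, separates them. To see that this number
survives in extensions, we have to express both the presence and the absence of
a tooth by satisfiable formulas. Such formulas readily give lower bounds on the
number of neighbours of a point, and lower bounds suffice:
\begin{center}
a point of the garland has a tooth iff it has at least three neighbours;\\
it has no tooth iff each of its neighbours has at least two neighbours.
\end{center}
This observation, made precise in Lemma~\ref{lem:key}, replaces both the
analysis of local t-morphisms and the combinatorics of Thue--Morse sequences.
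The same frames also give the countable cardinals, so no classification is
needed. We use no result of \cite{Chen24}.

Section~2 fixes notation, and Section~3 proves the general facts we need about
logics of bounded degree. Section~4 introduces combs and proves the two
theorems. Section~5 contains closing remarks.

\section{Preliminaries}

Formulas are built from variables $p_0,p_1,\ldots$ with the Boolean connectives
and the modalities $\B$ and $\bb$, whose duals are $\D$ and $\bd$. A
\emph{tense logic} is a normal bimodal logic containing $p\to\B\bd p$ and
$p\to\bb\D p$. The least tense logic containing $L\cup\Sigma$ is written
$L\oplus\Sigma$. All frames are Kripke frames $\F=(X,R)$, with $\B$ interpreted
by $R$ and $\bb$ by its converse. The formulas valid in $\F$ form the logic
$\Log(\F)$, and $\F$ is a \emph{frame for} $L$ if $L\subseteq\Log(\F)$. Thus
$\G$ is a frame for $\Log(\F)$ iff every formula satisfiable in $\G$ is
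satisfiable in $\F$. We count the inconsistent logic as tabular, so that
`pretabular' means `maximal among the non-tabular logics'.

\begin{definition}
Distinct points $x,y$ of a frame $(X,R)$ are \emph{neighbours} if $Rxy$ or
$Ryx$. Distance, components and the degree $\deg(x)$ refer to the resulting
graph. A frame is \emph{rooted} if this graph is connected. A point is a
\emph{leaf} if its degree is at most $1$, and a \emph{fork} if its degree is at
least $3$. The \emph{ball} $\Rs^n[x]$ consists of the points at distance at
most $n$ from $x$, and $\Rs[x]=\Rs^1[x]$.
\end{definition}

Put $\Delta\phi=\phi\vee\D\phi\vee\bd\phi$ and $\nabla\phi=\neg\Delta\neg\phi$.
Then $\Delta^n\phi$ is true at $x$ iff $\phi$ is true somewhere in $\Rs^n[x]$.
We take the following textbook facts for granted; see
\cite[Chapters 2 and 4]{BRV01}.

\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}[(1)]
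\item The logic of a frame is the intersection of the logics of its components.
\item The truth value at $x$ of a formula of modal degree at most $n$ depends
only on the submodel induced on $\Rs^n[x]$.
\item Each consistent tense logic $L$ has a canonical model. The formulas true
throughout this model are exactly those of $L$, each $L$-consistent set is true
at some point, and any two distinct points disagree on some formula.
\end{enumerate}
\end{fact}

Following \cite{Chen24}, let
$\BP=\St\oplus\{\mathbf{bd}_2,\mathbf{bw}^+_2,\mathbf{bw}^-_3\}$, where
\begin{align*}
\mathbf{bd}_2&=\D(\B p_1\wedge\neg(\D\B p_0\to p_0))\to p_1,\\
\mathbf{bw}^+_n&=\textstyle\bigwedge_{i\leq n}\D p_i\to
\bigvee_{i,j\leq n,\ i\neq j}\D(p_i\wedge(p_j\vee\D p_j)),
\end{align*}
and $\mathbf{bw}^-_n$ is $\mathbf{bw}^+_n$ with $\bd$ in place of $\D$. These
are the usual axioms of depth and width \cite[Chapter 3]{CZ97}. A partial order
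validates $\mathbf{bd}_2$ iff it has no chain of three points. It validates
$\mathbf{bw}^+_n$ (respectively $\mathbf{bw}^-_n$) iff no point has $n+1$
pairwise incomparable successors (respectively predecessors).

\section{Tense logics over $\St$ with bounded degree}

The arguments of this section are known, and we include them to keep the proof
self-contained. Lemma~\ref{lem:can} is the canonicity argument for finitely
alternative logics; see Bellissima \cite{Bel88} and, for tense logics, Ma and
Chen \cite{MC21}. Lemma~\ref{lem:tab} is an easy case of the tabularity
criteria in \cite{CS95,CM24} and \cite[Section 2]{Chen24}. For the use of
Zorn's lemma, compare \cite[Chapter 12]{CZ97}.

\begin{definition}
For $i,n\in\omega$, put
\[
\psi_i=p_i\wedge\bigwedge_{j<i}\neg p_j,\qquad
\bz_n=\Delta^{n+1}p\to\Delta^n p,\qquad
\mathbf{deg}_3=\neg(\Delta\psi_0\wedge\cdots\wedge\Delta\psi_4).
\]
Let $\Deg=\St\oplus\{\mathbf{deg}_3\}$.
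\end{definition}

The formulas $\psi_i$ are pairwise incompatible. So a frame validates
$\mathbf{deg}_3$ iff all its points have degree at most $3$, and then its balls
of radius $n$ have at most $4^n$ points. A frame validates $\bz_n$ iff no two
of its points are at distance $n+1$.

\begin{lemma}\label{lem:can}
Every consistent $L\in\NExt(\Deg)$ is the logic of its canonical frame.
\end{lemma}
\begin{proof}
Let $(X,R,V)$ be the canonical model. We must show that $(X,R)$ validates $L$.
Let $U$ be a valuation and $Z\subseteq X$ a finite set. Since formulas separate
points, there is a substitution $s$ with $V(p^s)\cap Z=U(p)\cap Z$ for all
variables $p$. As $L$ is closed under substitution, we obtain:
\begin{itemize}
\item[$(*)$] On any finite set, any valuation agrees with one that makes $L$
true everywhere.
\end{itemize}
If some $\Rs[x]$ contained distinct points $x_0,\ldots,x_4$, then $(*)$ applied
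to these points and a valuation with $p_i\mapsto\{x_i\}$ would contradict
$\mathbf{deg}_3\in L$. Hence all balls are finite. By $(*)$ and
Fact~\ref{fact:basic}(2), each formula of $L$ is then true at each point under
each valuation.
\end{proof}

\begin{lemma}\label{lem:tab}
For $L\in\NExt(\Deg)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $L$ is not tabular;
\item $L$ contains none of the formulas $\bz_n$;
\item there is an infinite rooted frame for $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three fail if $L$ is inconsistent. Let $L$ be consistent, with canonical
frame $\F$. By Lemma~\ref{lem:can}, $L=\Log(\F)$.

$(1)\Rightarrow(2)$. If $\bz_n\in L$, then each component of $\F$ has at most
$4^n$ points. One component from each isomorphism class gives a finite frame
whose logic is $L$.

$(2)\Rightarrow(3)$. For each $m$, some point of $\F$ has points at distances
$1,\ldots,m$ from it. So each finite subset of
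$\{\Delta^{n+1}p_n\wedge\neg\Delta^np_n:n\in\omega\}$ is satisfiable in $\F$.
The whole set is therefore $L$-consistent, and true at a point of the canonical
model. The component of that point is infinite.

$(3)\Rightarrow(1)$. An infinite rooted frame with finite balls refutes every
$\bz_n$, while a frame with $n$ points validates $\bz_n$.
\end{proof}

\begin{corollary}\label{cor:ptab}\leavevmode
\begin{enumerate}[(1)]
\item Every non-tabular $L\in\NExt(\Deg)$ has a pretabular extension.
\item Every $P\in\PTAB(\Deg)$ is the logic of an infinite rooted frame.
\item If $P\in\PTAB(\Deg)$ contains the intersection of tense logics
$L_1,\ldots,L_k$, then it contains one of them.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Zorn's lemma to the extensions of $L$ containing no $\bz_n$. For
(2), take an infinite rooted frame $\G$ for $P$. Then $\Log(\G)$ is a
non-tabular extension of $P$, so it equals $P$.

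For (3), it suffices to treat $k=2$. Suppose that $\phi_i\in L_i\setminus P$
for $i=1,2$. We may assume that $\phi_1$ and $\phi_2$ share no variable. With
$\G$ as above, a single valuation falsifies $\phi_1$ at a point $y_1$ and
$\phi_2$ at a point $y_2$. If $n$ is the distance between these points, then
$\phi_1\vee\nabla^n\phi_2$ is false at $y_1$. But this formula belongs to
$L_1\cap L_2\subseteq\Log(\G)$.
\end{proof}

\section{Pretabular tense logics in $\NExt(\BP)$}

\subsection{Combs and their properties}

\begin{definition}
Let $A$ be a set of even integers. The \emph{comb} $\K_A$ has as points the
integers and a new point $t_a$, the \emph{tooth} at $a$, for each $a\in A$. Its
relation $R$ is the reflexive closure of
\[
\{\langle i,i\pm1\rangle:i\text{ is odd}\}\cup\{\langle t_a,a\rangle:a\in A\}.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,every node/.style={inner sep=1.5pt}]
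\foreach \i in {0,2,4,6,8} \node (n\i) at (\i,1.2) [label=above:$\i$] {$\circ$};
\foreach \i in {1,3,5,7} \node (n\i) at (\i,0) [label=below:$\i$] {$\circ$};
\foreach \i/\j in {1/0,1/2,3/2,3/4,5/4,5/6,7/6,7/8} \draw[->] (n\i) -- (n\j);
\foreach \i in {0,2,6,8} {
  \node (t\i) at (\i,-.5) [label=below:$t_{\i}$] {$\circ$};
  \draw[->] (t\i) -- (n\i);}
\node at (-1,.6) {$\cdots$};
\node at (9,.6) {$\cdots$};
\end{tikzpicture}
\caption{Part of a comb}
\end{figure}

A comb is a partial order without chains of three points, in which each point
has at most two proper successors and at most three proper predecessors. Its
leaves are the teeth, and its forks are the elements of $A$, which have
degree~$3$. Hence $\Log(\K_A)$ extends both $\BP$ and $\Deg$, and it is not
tabular by Lemma~\ref{lem:tab}.

Let $\G=(Y,S)$ be any infinite rooted frame for $\Deg$. Its balls are finite,
so we may assume that $Y=\omega$. A \emph{ray} in $\G$ is a sequence
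$y_0,y_1,\ldots$ of distinct points, none of them a leaf, in which consecutive
points are neighbours. Rays exist: take an infinite path by K\H{o}nig's lemma
and delete its first point. For $y\in Y$, put
\[
\delta_y=\psi_y\wedge\bigwedge_{z\in\Ss[y]}\Delta\psi_z,
\qquad\qquad
\sigma_y=\delta_y\wedge\nabla\bigvee_{z\in\Ss[y]}\delta_z.
\]
These are weak forms of the Jankov--Fine frame formulas \cite{Fine74}, whose
local version appears in \cite[Section 3]{Chen24}. Under the \emph{naming
valuation} $p_z\mapsto\{z\}$ on $\G$, both $\delta_y$ and $\sigma_y$ are true
at $y$. Since the $\psi_z$ are pairwise incompatible, for any point $u$ of any
model,
\begin{equation}\label{eq:deg}
u\models\delta_y\quad\text{implies}\quad\deg(u)\geq\deg(y).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\G$ be an infinite rooted frame for $\Log(\K_A)$, let $y_0,y_1,\ldots$ be
a ray in $\G$, and let $n\geq1$. There are consecutive integers
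$u_1,\ldots,u_n$, in increasing or decreasing order, such that for
$1\leq i\leq n$,
\begin{center}
$y_i$ is a fork if and only if $u_i\in A$.
\end{center}
Moreover, if $u_i\in A$, then some neighbour of $y_i$ is a leaf.
\end{lemma}
\begin{proof}
The naming valuation satisfies the formula
\[
\sigma_{y_1}\wedge\Delta(\sigma_{y_2}\wedge\Delta(\cdots\wedge\Delta\sigma_{y_n})\cdots)
\]
at $y_1$. So this formula is also satisfiable in $\K_A$. Thus, under some
valuation on $\K_A$, there are points $u_i\models\sigma_{y_i}$ with
$u_{i+1}\in\Rs[u_i]$ for $i<n$. They are distinct, because
$u_i\models\psi_{y_i}$. By \eqref{eq:deg} none of them is a tooth. Hence they
are consecutive integers, in increasing or decreasing order.

If $y_i$ is a fork, then so is $u_i$ by \eqref{eq:deg}, that is, $u_i\in A$.
Conversely, let $u_i\in A$. Since $u_i\models\sigma_{y_i}$, the tooth at $u_i$
satisfies $\delta_z$ for some $z\in\Ss[y_i]$. By \eqref{eq:deg}, $z$ is a leaf,
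so it differs from $y_{i-1}$, $y_i$ and $y_{i+1}$. Thus $y_{i-1}$, $y_{i+1}$
and $z$ are three neighbours of $y_i$.
\end{proof}

\subsection{A continuum of pretabular logics}

We place the teeth along Beatty sequences, a classical way of spreading points
evenly with a prescribed density (compare \cite{MH40}).

\begin{definition}\label{def:P}
For each real $\alpha\geq1$, let $A_\alpha=\{2\fl{k\alpha}:k\in\ZZ\}$ and
$\K_\alpha=\K_{A_\alpha}$. Using Corollary~\ref{cor:ptab}(1), choose a
pretabular logic $P_\alpha\supseteq\Log(\K_\alpha)$.
\end{definition}

\begin{lemma}\label{lem:distinct}
The logics $P_\alpha$ are pairwise distinct.
\end{lemma}
\begin{proof}
Let $I=\{a,\ldots,a+n-1\}$ be any interval of $n$ integers. The map
$k\mapsto2\fl{k\alpha}$ is injective, and $2\fl{k\alpha}\in I$ iff
$\lceil a/2\rceil\leq k\alpha<\lceil(a+n)/2\rceil$. So $|A_\alpha\cap I|$
differs from $n/(2\alpha)$ by at most $2$.

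Suppose that $P_\alpha=P_\beta$. Take an infinite rooted frame for this logic,
and a ray $y_0,y_1,\ldots$ in it. By Lemma~\ref{lem:key}, the number of forks
among $y_1,\ldots,y_n$ is within $2$ of both $n/(2\alpha)$ and $n/(2\beta)$. As
$n$ is arbitrary, $\alpha=\beta$.
\end{proof}

Each $P_\alpha$ extends $\BP$, and there are only $2^{\aleph_0}$ sets of
formulas. We have proved the first part of Chen's result.

\begin{theorem}\label{thm:continuum}
$|\PTAB(\BP)|=|\PTAB(\St)|=2^{\aleph_0}$.
\end{theorem}

\subsection{The anti-dichotomy theorem}

For the countable cardinals we use the logics $P_n$ with $n$ a positive
integer. The teeth of $\K_n$ are at the multiples of $2n$, so these combs
approach the garland $\K_\varnothing$ as $n$ grows. Put
$\mathsf{Ga}=\Log(\K_\varnothing)$.

Call a reflexive frame $(Y,S)$ \emph{alternating} if it has no points with
$Sxy$, $Syz$ and $x\neq y\neq z$. Equivalently, $p\wedge\D(\neg p\wedge\D p)$
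is not satisfiable in it. Such a frame is a partial order in which maximal and
minimal points alternate along every path. Combs are alternating.

\begin{lemma}\label{lem:limit}
Every pretabular extension of $\bigcap_{n\geq1}P_n$ is one of
$\mathsf{Ga},P_1,P_2,\ldots$
\end{lemma}
\begin{proof}
Let $P$ be a pretabular extension different from every $P_n$, and write
$P=\Log(\G)$ with $\G$ infinite and rooted. Distinct pretabular logics are
incomparable. So for every $m$, Corollary~\ref{cor:ptab}(3) applied to
$P_1,\ldots,P_{m-1}$ and $\bigcap_{n\geq m}P_n$ gives
\[
P\supseteq\bigcap_{n\geq m}P_n\supseteq\bigcap_{n\geq m}\Log(\K_n).
\]
Hence each formula satisfiable in $\G$ is satisfiable in $\K_n$ for arbitrarily
large $n$. In particular, $\G$ is alternating.

Suppose that $\G$ has distinct forks $y$ and $z$, at distance $d$. Then
$\delta_y\wedge\Delta^d\delta_z$ is satisfiable in $\G$, and so in some $\K_n$
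with $2n>d$. By \eqref{eq:deg}, this comb has two distinct forks at distance at
most $d$, which is false. Thus $\G$ has at most one fork.

Deleting an initial part of a ray, we obtain a ray $y_0,y_1,\ldots$ without
forks in which $y_0$ is maximal. For $i\geq1$, the only neighbours of $y_i$ are
$y_{i-1}$ and $y_{i+1}$, and $y_i$ is maximal iff $i$ is even. So for $j>r$,
the map $i\mapsto y_i$ is an isomorphism from the ball of radius $r$ around $j$
in $\K_\varnothing$ onto the ball of radius $r$ around $y_j$ in $\G$.

Even translations are automorphisms of $\K_\varnothing$. So a formula of modal
degree $r$ that is refutable in $\K_\varnothing$ is refutable at some $j>r$,
and hence at $y_j$. Therefore $P\subseteq\mathsf{Ga}$. As $\mathsf{Ga}$ is not
tabular, $P=\mathsf{Ga}$.
\end{proof}

\begin{theorem}\label{thm:anti}
Let $\kappa\leq\aleph_0$ or $\kappa=2^{\aleph_0}$. Then some
$L\in\NExt(\BP)\subseteq\NExt(\St)$ has exactly $\kappa$ pretabular extensions.
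\end{theorem}
\begin{proof}
For $\kappa=0$, take the logic of one reflexive point. It contains $\bz_0$, so
all its extensions are tabular by Lemma~\ref{lem:tab}. For
$0<\kappa<\aleph_0$, take $L=P_1\cap\cdots\cap P_\kappa$. By
Corollary~\ref{cor:ptab}(3), $\PTAB(L)=\{P_1,\ldots,P_\kappa\}$, and these
logics are distinct by Lemma~\ref{lem:distinct}. For $\kappa=\aleph_0$, take
$L=\bigcap_{n\geq1}P_n$ and use Lemmas~\ref{lem:distinct} and~\ref{lem:limit}.
The case $\kappa=2^{\aleph_0}$ is Theorem~\ref{thm:continuum}.
\end{proof}

\subsection{An explicit description of the logics $P_\alpha$}

Both theorems are now proved. The argument of \cite{Chen24} also exhibits its
pretabular logics explicitly. The following supplement shows that nothing is
lost in this respect.

\begin{proposition}\label{prop:explicit}
$P_\alpha=\Log(\K_\alpha)$ for every real $\alpha\geq1$.
\end{proposition}
\begin{proof}
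Write $P_\alpha=\Log(\G)$ with $\G=(Y,S)$ infinite and rooted. Let $\phi$ have
modal degree $r$ and be refutable at a point $x$ of $\K_\alpha$. We must refute
$\phi$ in $\G$. For an interval $I$ of integers, let $I^+$ consist of $I$ and
the teeth at its points.

Choose $N$ with $\Rs^r[x]\subseteq J^+$, where
$J=[2\fl{-N\alpha},2\fl{N\alpha}]$. There is $\varepsilon>0$ such that whenever
the fractional part of $m\alpha$ is less than $\varepsilon$,
\[
\fl{(m+k)\alpha}=\fl{m\alpha}+\fl{k\alpha}\quad\text{for all }|k|\leq N.
\]
For these integers $m$, translation by $2\fl{m\alpha}$ carries $J$ to an
interval with the same pattern of teeth. They occur with bounded gaps, since a
rational rotation of the circle is periodic, and an orbit of an irrational
rotation visits each open arc with bounded gaps. So there is $n$ such that, for
every interval $I$ of $n$ integers, $I^+$ contains a fork and also a ball
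$\Rs^r[x']$ with $\phi$ refutable at $x'$.

Apply Lemma~\ref{lem:key} to this $n$ and a ray in $\G$, and put
$I=\{u_1,\ldots,u_n\}$. Define $f:I^+\to Y$ by sending $u_i$ to $y_i$, and the
tooth at $u_i$, if there is one, to a leaf neighbouring $y_i$. Degrees in $\G$
are at most $3$, so $y_i$ has no neighbours besides $y_{i-1}$, $y_{i+1}$ and,
when $u_i\in A_\alpha$, this leaf. Hence $f$ is a graph isomorphism onto an
induced subgraph of $\G$, and $f[\Rs[v]]=\Ss[f(v)]$ for all
$v\in I^+\setminus\{u_1,u_n\}$.

The frame $\G$ is alternating, and its forks are maximal by $\mathbf{bw}^+_2$.
Since $I^+$ is connected and $f$ sends a fork to a fork, $f$ preserves the
direction of every edge. Finally, $u_1$ and $u_n$ have neighbours outside
$I^+$, so they are at distance at least $r$ from $x'$. Thus $f$ maps
$\Rs^r[x']$ isomorphically onto $\Ss^r[f(x')]$, and $\phi$ is refutable at
$f(x')$.
\end{proof}

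\section{Conclusions}

The single family $(P_\alpha)_{\alpha\geq1}$ gives both the answer to
Rautenberg's question and the anti-dichotomy theorem, under the same bounds on
depth and width as in \cite{Chen24}. For the continuum, the only step specific
to our frames is Lemma~\ref{lem:key}. The classifications of pretabular logics
in smaller lattices, such as $\NExt(\mathsf{S4.3}_t)$, are separate results of
\cite{Chen24} and are not reproved here.

We never had to describe the finite frames for $P_\alpha$. It is conjectured in
\cite{Chen24} that the umbrella logics constructed there lack the finite model
property. By Proposition~\ref{prop:explicit}, the combs $\K_\alpha$ with
$\alpha$ irrational offer a simpler setting for the same question.

\end{document}
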